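# Stability of a Nonsupersymmetric Landscape at All Kaluza–Klein Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linear stability of the type IIB vacua $AdS_4\times A_3\times B_3$ in which NS-NS and R-R three-form fluxes thread two positively curved Einstein spaces and uniformly smeared anti-three-branes cancel the tadpole. These vacua have been argued to suffer from a Jeans instability. Treating the branes as dynamical, we solve their mixing with the metric, axio-dilaton, three-forms and five-form at every Kaluza–Klein level. All scalars obey the sharp bound $m^2L^2\ge-1.9086\ldots$, above the Breitenlohner–Freedman value $-9/4$, and all vectors and gravitons have $m^2\ge0$. The entire smeared family is therefore perturbatively stable, for all fluxes and all $A_3$ and $B_3$, including $S^3\times S^3$.

## 1 Introduction

A nonsupersymmetric AdS vacuum is perturbatively stable only if its whole Kaluza–Klein tower respects the Breitenlohner–Freedman (BF) bound [1]. This has been established in rather few cases, among them the skew-whiffed Freund–Rubin solutions [2] and the $G_2$-invariant vacuum of massive IIA [3]. Those backgrounds contain no sources. When mobile branes support a vacuum, their positions have to be included as well.

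A simple family of this kind was introduced by Silverstein [4]. It has three-form fluxes on a product $A_3\times B_3$, with anti-D3-branes cancelling the tadpole. Hong and Mitra [5] studied its stability. They argued, following [6], that the anti-branes attract and clump. They then replaced the branes by O3-planes and examined one scalar sector, finding a tachyon whenever an even Laplace eigenfunction has its eigenvalue between $3$ and $22.1$. They gave no stable example.

Three observations lead us to reopen the question.

- In AdS an attractive force need not cause an instability. One has to compute the mass of the clumping mode and compare it with the BF bound.
- Fluctuations of the three-forms and of the source density excite the five-form, which acts back on them. This mixing is absent from the equations of [5].
- When tension and charge are normalized alike, O3-planes give no AdS solution of this form. The anti-brane vacua are the ones that need to be understood.

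Our main result is the following. *For any closed, oriented, positively curved Einstein spaces $A_3$ and $B_3$, and any fluxes with nonzero tadpole, the smeared anti-brane vacuum is linearly stable. All modes of spin one and two have $m^2\geq0$, and all scalars satisfy*

$$
m^2L^2\ \ge\ -\tfrac32\,\omega_*=-1.9086\ldots,\qquad \omega_*^4+52\omega_*^3+752\omega_*^2+2176\omega_*-4096=0, \tag{1}
$$

*where $L$ is the AdS radius and $\omega_*$ is the positive root. Equality is attained exactly when $A_3$ or $B_3$, at unit radius, has a scalar harmonic of eigenvalue $8$.*

We also obtain the scalar masses at every level as roots of explicit polynomials. The attraction noticed in [5] does produce modes of negative $m^2$, but none of them reaches the BF bound.

The smeared solutions were generalized to other dimensions in [7], and the left-invariant closed-string modes of the $AdS_7$ analogue were found to be stable in [8]. A four-dimensional supergravity for finitely many modes on $S^3\times S^3$ was proposed in [9]. Full spectra of source-free flux compactifications appear in [10, 11], and the heterotic $AdS_4\times S^3\times S^3$ vacua were recently shown to violate the BF bound when their two fluxes are comparable [12]. To our knowledge, the Kaluza–Klein spectrum of the anti-D3 vacua has not been computed before. We use the harmonic methods of [10, 11], together with the interpretation of constraints as orthogonality to gauge orbits [13].

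Like [5], we work in classical supergravity with smeared sources. Localizing the branes is a separate and delicate problem [7, 8, 14], and we make no claim about it. Nor do we address the nonperturbative decays expected on general grounds [15].

Section 2 describes the backgrounds. Section 3 shows that the spectrum in AdS units is independent of the fluxes and treats the s-waves. Section 4 computes the full scalar spectrum and proves the result.

## 2 AdS₄ Vacua with Mobile Sources

We use the Einstein-frame action

$$
2\kappa_{10}^2S=\int\!\sqrt{-g}\,\Big[R-\tfrac12(\partial\phi)^2-\tfrac12e^{2\phi}(\partial C_0)^2-\tfrac12e^{-\phi}|H|^2-\tfrac12e^{\phi}|\tilde F|^2-\tfrac14|F_5|^2\Big]+S_{CS}+S_{\rm branes},
$$

where $H$ and $F$ are the closed three-forms, $\tilde F=F-C_0H$ and $F_5=*F_5$. The sources form a continuum of abelian anti-D3-branes, labelled by the points of $X_6=A_3\times B_3$ with a fixed measure. Each has its own position and gauge field, governed by the DBI and Wess–Zumino actions.

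Let $T$ be $2\kappa_{10}^2$ times the tension density, and let $J$ be the closed six-form brane current. We omit terms that do not contribute at linear order, and postpone the worldvolume gauge field to the discussion of vectors. The field equations are then

$$
\begin{aligned}
&R_{MN}=\tfrac12e^{-\phi}H_M\!\cdot\! H_N+\tfrac12e^{\phi}\tilde F_M\!\cdot\!\tilde F_N-\tfrac18g_{MN}\big(e^{-\phi}|H|^2+e^{\phi}|\tilde F|^2\big)+\tfrac14T\,(g^\perp-g^\parallel)_{MN},\\
&\nabla^2\phi=\tfrac12e^{\phi}|\tilde F|^2-\tfrac12e^{-\phi}|H|^2,\qquad \nabla^2C_0=-e^{-\phi}H\cdot\tilde F,\\
&d*(e^{-\phi}H-C_0e^\phi\tilde F)=F\wedge F_5,\qquad d*(e^{\phi}\tilde F)=-H\wedge F_5,\qquad dF_5=H\wedge F-J .
\end{aligned}\tag{2}
$$

Here $H_M\cdot H_N=\frac12H_{MPQ}H_N{}^{PQ}$, and $g^\parallel$ and $g^\perp$ project along and transverse to the branes. Indices $\mu,\nu$ refer to AdS and $m,n$ to $X_6$, with $a,b$ on $A_3$ and $i,j$ on $B_3$.

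The backgrounds have constant axio-dilaton, $F_5=0$, and

$$
H=N_1{\rm vol}_A+N_2{\rm vol}_B,\qquad F=Q_1{\rm vol}_A+Q_2{\rm vol}_B,\qquad f\equiv N_1Q_2-N_2Q_1>0 .
$$

The case $f<0$ follows by exchanging branes and anti-branes. The classical equations, including those of the branes [16], are invariant under $SL(2,\mathbb R)$. We can therefore set $H=\sqrt f\,{\rm vol}_A$ and $F=\sqrt f\,{\rm vol}_B$. The scalar equations then give $\phi=C_0=0$, and Einstein's equations give

$$
R_{\mu\nu}=-\tfrac14(f+T)\,g_{\mu\nu},\qquad R_{mn}=\tfrac14(f+T)\,g_{mn}. \tag{3}
$$

The last equation of (2) requires $J=f\,{\rm vol}_6$. Since tension and charge have equal magnitude, anti-D3-branes have $T=f$ and O3-planes have $T=-f$.

For O3-planes, (3) gives Minkowski space with a Ricci-flat interior, as is known from [17, 7]. The AdS orientifold of [5] corresponds to $T=-f/2$. That value arises because the factor of two for the covering space is applied there to the charge but not to the tension. Orientifold planes cannot compete with a large tadpole on these smooth spaces in any case: by the Lefschetz formula, an involution of $X_6$ with only isolated fixed points has at most $\sum_pb_p(X_6)=4$ of them. From now on $T=f$.

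## 3 Flux Dependence and the 4D Viewpoint

Equation (3) gives $A_3$ and $B_3$ the same radius. Rescaling all lengths is a symmetry of the equations, so we set this radius to one:

$$
H=2\,{\rm vol}_A,\qquad F=2\,{\rm vol}_B,\qquad T=4,\qquad L^2=\tfrac32 . \tag{4}
$$

No flux parameter remains. The numbers $m^2L^2$ are thus the same throughout the family, including vacua whose axion is nonzero in the original duality frame. In these units the BF bound reads $m^2\ge-\frac32$.

The s-waves give a check on the ten-dimensional calculation below. Write the two radii as $e^{\rho\pm\epsilon}$. In four-dimensional Einstein frame,

$$
\mathcal L=R-24(\partial\rho)^2-6(\partial\epsilon)^2-\tfrac12(\partial\phi)^2+12e^{-8\rho}\cosh2\epsilon-4e^{-12\rho}\big[1+\cosh(\phi+6\epsilon)\big].
$$

Expanding about the origin gives

$$
m^2=8,\qquad m^2=6\pm2\sqrt{13}. \tag{5}
$$

The lowest of these is $m^2L^2\approx-1.82$, which is allowed. The s-waves say nothing about clumping, however, and the lightest mode turns out not to be among them.

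## 4 Which of These Vacua Are Stable?

We decompose perturbations into scalars, transverse vectors and transverse traceless tensors on AdS. These three classes decouple. We write $\Box$ for the AdS d'Alembertian, and $\Delta$ for the Hodge or Lichnerowicz Laplacian on $X_6$, with the sign that makes it nonnegative on functions. From here on $d$, $d^\dagger$ and $*$ act on $X_6$, while $d_4$ and $*_4$ act on AdS.

### 4.1 Fluctuations

In the scalar sector, diffeomorphisms remove $\delta g_{\mu m}$ and the $\nabla_\mu\nabla_\nu$ part of $\delta g_{\mu\nu}$. The traceless $\mu\nu$ Einstein equation then imposes the usual Weyl shift:

$$
\delta g_{mn}=h_{mn},\qquad\delta g_{\mu\nu}=-\tfrac12h\,g_{\mu\nu},\qquad h=h_A+h_B,\quad h_A=h^a_a,\quad h_B=h^i_i .
$$

We impose no condition on $h_{mn}$. Form gauge transformations similarly remove the potentials that have one external leg.

The remaining fields are $\phi$, the axion $\chi=\delta C_0$, the internal potentials $b=\delta B_2$, $c=\delta C_2$ and $c_4=\delta C_4$, and the brane displacement $\theta^m$. We denote them collectively by $\Phi$.

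A displacement changes $J$ by minus the ten-dimensional exterior derivative of $i_\theta J$. The Bianchi identity and self-duality therefore give

$$
\delta F_5=(1+*_{10})\big(d_4c_4+i_W{\rm vol}_6\big),\qquad W=b\lrcorner H+c\lrcorner F+4\theta+w, \tag{6}
$$

where $(b\lrcorner H)_m=\frac12H_{mnp}b^{np}$. The divergence-free vector $w$ is defined by $dc_4=i_w{\rm vol}_6$.

The kinetic terms define the positive-definite product

$$
\langle\Phi,\Phi\rangle=\int_{X_6}\Big[\tfrac12h_{mn}h^{mn}+\tfrac14h^2+\phi^2+\chi^2+|b|^2+|c|^2+|c_4|^2+4|\theta|^2\Big]. \tag{7}
$$

Let $\mathcal G$ be the span of the internal gauge directions

$$
(h_{mn},b,c,\theta)=(\mathcal L_\xi g,\ i_\xi H,\ i_\xi F,\ -\xi),
$$
$$
(b,c_4)=(d\Lambda,-\Lambda\wedge F),\qquad(c,c_4)=(d\Lambda,-H\wedge\Lambda),\qquad c_4=d\Lambda_3 .
$$

### 4.2 Fluctuation Equations

With $\zeta_m=\nabla^nh_{mn}+\frac12\nabla_mh$, the Ricci tensor varies as

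$$
\delta R_{\mu\nu}=\tfrac14g_{\mu\nu}(\Box-\Delta)h,\qquad\delta R_{\mu m}=\tfrac12\partial_\mu\zeta_m,\qquad\delta R_{mn}=\tfrac12(\Delta-\Box)h_{mn}+\nabla_{(m}\zeta_{n)} .
$$

The fractional changes of $e^{-\phi}|H|^2$, $e^\phi|\tilde F|^2$ and $T$ are, respectively,

$$
u_1=\tfrac12H\cdot db-h_A-\phi,\qquad u_2=\tfrac12F\cdot dc-h_B+\phi,\qquad\varrho=-\nabla\cdot\theta-\tfrac12h .
$$

The internal part of the right-hand side of Einstein's equation varies by $2h_{mn}+\Sigma_{mn}$, where

$$
\Sigma_{ab}=\big(\tfrac32u_1-\tfrac12u_2+\varrho\big)g_{ab},\qquad\Sigma_{ij}=\big(\tfrac32u_2-\tfrac12u_1+\varrho\big)g_{ij},
$$
$$
\Sigma_{ai}=\tfrac14H_{abc}(db)_i{}^{bc}+\tfrac14F_{ijk}(dc)_a{}^{jk}-2h_{ai}.
$$

For the three-form equations, define

$$
\hat H=(\tfrac12h+\phi)H+h\circ H+\chi F,\qquad\hat F=(\tfrac12h-\phi)F+h\circ F+\chi H,
$$

with $(h\circ H)_{mnp}=h_m{}^qH_{qnp}+h_n{}^qH_{mqp}+h_p{}^qH_{mnq}$. Linearizing (2) and the brane equation of motion gives

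$$
\begin{aligned}
\Box h_{mn}&=(\Delta-4)h_{mn}+2\nabla_{(m}\zeta_{n)}-2\Sigma_{mn},\\
\Box\phi&=\Delta\phi+2(u_2-u_1),&\Box\chi&=(\Delta+4)\chi-H\cdot dc-F\cdot db,\\
\Box b&=d^\dagger(db-\hat H)+i_WH,&\Box c&=d^\dagger(dc-\hat F)+i_WF,\\
\Box c_4&=d^\dagger(i_W{\rm vol}_6),&\Box\theta&=-\nabla h+W .
\end{aligned}\tag{8}
$$

The two terms in the last equation are the gravitational and five-form forces. The $c_4$ equation implies $\Box w=d^\dagger dW$. We abbreviate (8) as $\Box\Phi=\mathcal M\Phi$.

The $\mu m$ Einstein equation and the form equations with three external legs are constraints:

$$
\zeta=b\lrcorner H+c\lrcorner F-4\theta,\qquad d*b=F\wedge*c_4,\qquad d*c=-H\wedge*c_4,\qquad d*c_4=0 . \tag{9}
$$

After integration by parts, (9) says exactly that $\Phi$ is orthogonal to $\mathcal G$ in the product (7).

The only remaining equation is the $\mu\nu$ trace, $(\Box-\Delta)h=4h-2(u_1+u_2)-4\varrho$. It follows from the trace of the first line of (8) and the divergence of the first constraint. The physical scalar masses are therefore the eigenvalues of $\mathcal M$ on $\mathcal G^\perp$.

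Two properties of $\mathcal M$ simplify their computation.

**$\mathcal M$ is symmetric.** Inserting (8) in (7) shows that $\langle\Phi',\mathcal M\Phi\rangle$ is the polarization of

$$
\begin{aligned}
\int\Big[&\tfrac12h^{mn}(\Delta-4)h_{mn}+\tfrac14h(\Delta-4)h-|\zeta|^2+2h_A^2+2h_B^2+3h^2+4h_{ai}h^{ai}\\
&+\phi(\Delta+4)\phi+\chi(\Delta+4)\chi+|db|^2+|dc|^2+|W|^2\\
&+4\phi(h_A-h_B)+8h\,\nabla\!\cdot\theta-2\,db\cdot\hat H-2\,dc\cdot\hat F\Big].
\end{aligned}
$$

All masses squared are thus real.

**$\mathcal M$ preserves $\mathcal G$.** The form gauge directions have $db=dc=W=0$, so they are annihilated. A diffeomorphism has $u_1=u_2=\varrho=\Sigma=W=0$, together with

$$
h=2\nabla\!\cdot\xi,\qquad\zeta=(4-\Delta)\xi+2\nabla(\nabla\!\cdot\xi),\qquad d^\dagger(db-h\circ H)=i_{\nabla(\nabla\cdot\xi)}H .
$$

The last identity uses $[\nabla_a,\nabla_b]\xi_c=g_{ca}\xi_b-g_{cb}\xi_a$, and it has a counterpart for $F$. Hence $\mathcal M$ maps the diffeomorphism $\xi$ to the diffeomorphism $2\nabla(\nabla\cdot\xi)$.

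It follows that $\mathcal M$ preserves $\mathcal G^\perp$, and that we may compute its spectrum on the quotient by $\mathcal G$ without solving (9). In the quotient we drop $2\nabla_{(m}\zeta_{n)}$ from (8). The price is to replace $W$ by $W-\zeta$ in the $b$ and $c$ equations, and by $W+\zeta$ in the $\theta$ equation.

### 4.3 Mass Spectrum

A three-dimensional Einstein space of positive curvature is a quotient $S^3/\Gamma$. It has $b_1=b_2=0$, and its harmonics are among those of the sphere [18]:

- scalars, with $\Delta=\ell(\ell+2)$ and $\ell\ge0$;
- transverse vectors, with $*dv=\kappa v$, $\Delta=\kappa^2$ and $|\kappa|\ge2$;
- transverse traceless tensors, with $\Delta=\ell(\ell+2)+4$ and $\ell\ge2$.

Let $Y$ and $Z$ be scalar harmonics on $A_3$ and $B_3$, with eigenvalues $\lambda$ and $\mu$. Up to exchanging the two factors, every AdS scalar belongs to one of four sectors: tensor–scalar, vector–vector, vector–scalar or scalar–scalar. In each sector, $k$ denotes the total eigenvalue of $\Delta$, and

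$$
s=m^2-k .
$$

For low harmonics, some terms in the expansions below vanish or are pure gauge. The true block of $\mathcal M$ is then a quotient of the block we display, so its eigenvalues are among those we find.

**Tensor–scalar.** Only $h_{ab}$ is present, and $\Sigma=\zeta=0$. Thus $m^2=k-4\ge8$.

**Vector–vector.** Take $v$ on $A_3$ and $v'$ on $B_3$, so that $k=\kappa^2+\kappa'^2\ge8$. The four-form $*v\wedge*v'$ is exact and hence pure gauge. For $h_{ai}=r\,v_av'_i$, $b=\beta\,v\wedge v'$ and $c=\gamma\,v\wedge v'$, equations (8) become

$$
sr=-2\kappa\beta+2\kappa'\gamma,\qquad s\beta=-2\kappa r,\qquad s\gamma=2\kappa'r .
$$

The masses are $m^2=k$ and $m^2=k\pm2\sqrt k$, all positive.

**Vector–scalar.** Here $k=\kappa^2+\mu\ge4$. Modulo $\mathcal G$ we may take

$$
h_{ai}=r\,v_a\nabla_iZ,\qquad b=\beta\,i_{vZ}H,\qquad c=\gamma\,i_{vZ}H,
$$

with $\theta$, $w$ and $W$ proportional to $vZ$. We use the same letters for their coefficients. Then $\zeta=-\mu r\,vZ$ and $\Sigma_{ai}=2(\beta-r)v_a\nabla_iZ$. Moreover,

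$$
d^\dagger(db-\hat H)=(\beta-r)\big(\mu\,i_{vZ}H+2\kappa\,v\wedge dZ\big),
$$

and $2\kappa\,v\wedge dZ$ equals $\kappa^2\,i_{vZ}H$ up to an exact form.

The amplitude $\gamma$ decouples, with $m^2=k$. Trading $w$ for the gauge-invariant $W$ by means of (6), we find $\Box\theta=W-\mu r$ and

$$
sr=-4\beta,\qquad s\beta=W-\kappa^2r,\qquad(s-8)W=4\mu(\beta-r).
$$

Since $\theta$ appears on no right-hand side, it contributes $m^2=0$. These zero modes are volume-preserving rearrangements of the branes. The other three masses solve

$$
(s-8)(s^2-4\kappa^2)=4\mu(s+4). \tag{10}
$$

Suppose $m^2<0$. Then $-s>k\ge4$, so $s^2-4\kappa^2>4\mu$. The left side of (10) is therefore less than $4\mu(s-8)$, which is at most the right side. Hence there is no negative root.

**Scalar–scalar.** Now $k=\lambda+\mu$. Put $\psi=YZ$, and let $\nabla_A$ and $\nabla_B$ be the gradients along the two factors. Diffeomorphisms remove the terms $\nabla_a\nabla_b\psi$ and $\nabla_i\nabla_j\psi$ from the metric, and $dY\wedge dZ$ is exact. What remains splits into two blocks.

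The first block contains $\chi\psi$, $b=\beta'\,i_{\nabla_B\psi}F$ and $c=\gamma'\,i_{\nabla_A\psi}H$. Its equations are

$$
s\beta'=s\gamma'=\chi,\qquad(s-4)\chi=4(\mu\beta'+\lambda\gamma').
$$

They give $m^2=k$ and $m^2=(\sqrt{k+1}\pm1)^2$, all nonnegative.

The second block contains the clumping mode. It consists of $\phi\psi$ and

$$
\begin{gathered}
h_{ab}=\pi_1g_{ab}\psi,\qquad h_{ij}=\pi_2g_{ij}\psi,\qquad h_{ai}=r\nabla_a\nabla_i\psi,\\
b=\beta\,i_{\nabla_A\psi}H,\qquad c=\gamma\,i_{\nabla_B\psi}F,\\
\theta=\theta_1\nabla_A\psi+\theta_2\nabla_B\psi,\qquad w=w_0(\mu\nabla_A\psi-\lambda\nabla_B\psi).
\end{gathered}
$$

The coefficients of $\nabla_A\psi$ and $\nabla_B\psi$ in $W$ are

$$
W_1=4(\beta+\theta_1)+\mu w_0,\qquad W_2=4(\gamma+\theta_2)-\lambda w_0 .
$$

With $\nu=\lambda\theta_1+\mu\theta_2$, the ingredients of (8) are

$$
u_1=-2\lambda\beta-3\pi_1-\phi,\qquad u_2=-2\mu\gamma-3\pi_2+\phi,\qquad\varrho=\nu-\tfrac32(\pi_1+\pi_2),
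$$
$$
\Sigma_{ai}=2(\beta+\gamma-r)\nabla_a\nabla_i\psi,\qquad\zeta_a=\big(\tfrac52\pi_1+\tfrac32\pi_2-\mu r\big)\nabla_a\psi ,
$$

and $\zeta_i$ follows by exchanging the factors. We obtain

$$
\begin{aligned}
\Box\pi_1&=(k+8)\pi_1+4\phi+6\lambda\beta-2\mu\gamma-2\nu,\\
\Box\pi_2&=(k+8)\pi_2-4\phi+6\mu\gamma-2\lambda\beta-2\nu,\\
\Box\phi&=(k+4)\phi+6(\pi_1-\pi_2)+4(\lambda\beta-\mu\gamma),\\
\Box r&=kr-4(\beta+\gamma),\\
\Box\beta&=k\beta+2\pi_1+\phi+W_1,\\
\Box\gamma&=k\gamma+2\pi_2-\phi+W_2,\\
\Box\theta_1&=-\tfrac12\pi_1-\tfrac32\pi_2-\mu r+W_1,\\
\Box\theta_2&=-\tfrac32\pi_1-\tfrac12\pi_2-\lambda r+W_2,\\
\Box w_0&=W_1-W_2 .
\end{aligned}\tag{11}
$$

For $k=0$ only $\pi_1$, $\pi_2$ and $\phi$ exist, and (11) reproduces (5).

For $k>0$, introduce

$$
\eta=\lambda-\mu,\qquad\bar s=s-8,\qquad\pi_\pm=\pi_1\pm\pi_2,\qquad\beta_\pm=\lambda\beta\pm\mu\gamma,\qquad W_-=W_1-W_2 .
$$

Replace $(\theta_1,\theta_2,w_0)$ by $(\nu,W_-,\theta_1-\theta_2)$. The last variable appears on no right-hand side and gives another zero mode. The other eight obey

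$$
\begin{aligned}
\bar s\,\pi_+&=4(\beta_+-\nu),&\bar s\,\pi_-&=8\phi+8\beta_-,\\
(s-4)\phi&=6\pi_-+4\beta_-,&sr&=-4(\beta+\gamma),\\
s\beta_+&=k\pi_++\eta(\pi_-+\phi)+4(\beta_++\nu),&(s+k)\nu&=-k\pi_++\tfrac12\eta\pi_--2\lambda\mu r+4(\beta_++\nu),\\
s(\beta-\gamma)&=2(\pi_-+\phi)+W_-,&\bar s\,W_-&=4k(\beta-\gamma)+12\pi_-+8\phi+4\eta r .
\end{aligned}
$$

To compute the determinant, define

$$
p=s^2-12s-16,\qquad j=4(3s+4)/p,\qquad e=s^2-4s+16,
$$
$$
P_+=s^2\bar s^2+k\bar sp-4k^2(s-4),\qquad P_-=s\bar sp-16k(s^2-4s-8).
$$

The equations for $\pi_-$ and $\phi$ give $\pi_-=8s\beta_-/p$ and $\pi_-+\phi=j\beta_-$. We next eliminate $\pi_+$, $r$ and $W_-$, using $2\lambda\mu(\beta\pm\gamma)=k\beta_\pm-\eta\beta_\mp$ and $4\lambda\mu=k^2-\eta^2$. For generic parameters this leaves

$$
\begin{aligned}
\Big(s-4-\frac{4k}{\bar s}\Big)\beta_++\Big(\frac{4k}{\bar s}-4\Big)\nu&=\eta j\beta_-,\\
\Big(\frac{4k}{\bar s}-4-\frac{4k}{s}\Big)\beta_++\Big(s+k-4-\frac{4k}{\bar s}\Big)\nu&=\frac{4\eta j}{s}\beta_-,\\
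\frac\eta s\big[4k(s+4)-s^2\bar s\big]\beta_++\Big[\frac{kP_-}{p}+\frac{\eta^2je}{s}\Big]\beta_-&=0 .
\end{aligned}
$$

The first two equations have determinant $P_+/(s\bar s)$, and they give $\beta_+=\eta j(\bar se+kp)\beta_-/P_+$. We substitute this in the third and use the identity

$$
\big[4k(s+4)-s^2\bar s\big](\bar se+kp)+eP_+=64ks\big[(s-2)\bar s-6k\big].
$$

Clearing denominators gives the monic characteristic polynomial of degree eight,

$$
\boxed{\ \mathcal P=P_+P_-+256\,(\lambda-\mu)^2\,(3s+4)\big[(s-2)(s-8)-6k\big].\ } \tag{12}
$$

By continuity, (12) holds for all parameter values.

The conformal Killing vectors of $S^3$ provide a check. For $\lambda=3$, the configuration $(\pi_1,r,\beta,\theta_1)=(2,-1,-1,1)$ is pure gauge, and it solves (11) with $s=-4$. Accordingly, (12) vanishes at $s=-4$, $\eta=6-k$ for every $k$.

**The lower bound.** At $\eta^2=k^2$, which means that one harmonic is constant, (12) factorizes as $P_3P_5$ with

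$$
P_3=s^2\bar s-4k(s+4),\qquad P_5=s\bar s^2p+k\bar s(s^3-36s^2+144s+256)-16k^2p .
$$

For $\mu=0$, the cubic belongs to $r$, $\gamma$ and $W_-$, which then multiply vanishing tensors. The quintic belongs to $\pi_1,\pi_2,\phi,\beta,\theta_1$, all five of which are physical when $\lambda>3$.

Since (12) is linear in $\eta^2$, and $0\le\eta^2\le k^2$, it is the convex combination

$$
\mathcal P=\Big(1-\frac{\eta^2}{k^2}\Big)P_+P_-+\frac{\eta^2}{k^2}\,P_3P_5 . \tag{13}
$$

Put $m^2=-\omega$ with $\omega>0$. Then

$$
\begin{aligned}
P_+&=\omega^4+(3k+16)\omega^3+(3k^2+28k+64)\omega^2+k(k^2+12k+48)\omega+128k,\\
P_-&=\omega^4+(4k+20)\omega^3+(6k^2+44k+80)\omega^2+(4k^3+28k^2+96k-128)\omega+k^2(k^2+4k+16),\\
-P_3&=(k+\omega)^3+4(k+\omega)(k+2\omega)+16k .
\end{aligned}
$$

All three are positive for $k\ge3$. By (13), $\mathcal P$ cannot vanish wherever $q\equiv-P_5$ is positive. Explicitly,

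$$
\begin{aligned}
q(k,\omega)={}&\omega^5+(4k+28)\omega^4+(6k^2+68k+240)\omega^3+(4k^3+52k^2+288k+512)\omega^2\\
&+(k^4+12k^3+48k^2+128k-1024)\,\omega-128k(5k-8).
\end{aligned}
$$

The possible levels are $k=0$, $3$, $6$ and $k\ge8$. We take them in turn.

- For $k=0$, the lowest mass is $m^2=6-2\sqrt{13}>-\frac54$.
- For $k=3$, we have $\eta^2=k^2$ and $q=(\omega-1)(\omega^4+41\omega^3+539\omega^2+2491\omega+2688)$. The only negative root is $m^2=-1$, the pure gauge mode found above.
- For $k=6$, we have $\eta=0$, so there is no negative root.
- For $k=8$, we have $\eta^2=k^2$ and
$$
q(8,\omega)=(\omega+8)(\omega^4+52\omega^3+752\omega^2+2176\omega-4096).
$$
The quartic is increasing for $\omega>0$, negative at $\frac54$ and positive at $\frac43$. Its positive root is $\omega_*=1.2724\ldots$, and the corresponding mode is physical.

For $k>8$, we use

$$
\partial_k\Big(\frac q{k^2}\Big)=2\omega k+4\omega^2+12\omega-\frac{4\omega^4+68\omega^3+288\omega^2+128\omega+1024}{k^2}-\frac{2(\omega^5+28\omega^4+240\omega^3+512\omega^2-1024\omega)}{k^3}.
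$$

For $k\ge8$ and $1\le\omega\le\frac43$, this exceeds $32-\frac{1900}{64}-\frac{420}{512}>0$. Hence $q(k,\omega_*)>0$ for $k>8$. At these levels $q$ is also increasing in $\omega>0$, so $\mathcal P$ has no root with $\omega\ge\omega_*$.

Every scalar therefore has $m^2\ge-\omega_*$, with equality exactly for $(\lambda,\mu)=(8,0)$ or $(0,8)$. Since $L^2=\frac32$, this proves (1).

**Spin two.** For a transverse traceless $\delta g_{\mu\nu}$, the matter terms in (2) vary only by $-2\,\delta g_{\mu\nu}$. This gives the standard tower $m^2=\lambda+\mu\ge0$.

**Spin one.** Here a conservation law fixes the sign of $m^2$ without any diagonalization. Consider a mode built on a Proca field $V$, so that $\nabla\cdot V=0$ and $\nabla^\mu(d_4V)_{\mu\nu}=m^2V_\nu$, with $m^2\neq0$ possibly complex. We gauge away $\delta g_{\mu\nu}$ and write the metric as

$$
ds^2=ds_4^2+g_{mn}(dy^m+A^m)(dy^n+A^n),\qquad A^m=\xi^m(y)V .
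$$

The $\mu\nu$ Einstein equation gives $(\nabla\cdot\xi)\nabla_{(\mu}V_{\nu)}=0$. A Killing vector of AdS has $m^2L^2=6$, so we may assume $\nabla\cdot\xi=0$.

Expand all field strengths in the frame $(dx^\mu,\ dy^m+A^m)$, and let $\mathcal F$ be the gauge-invariant worldvolume field strength. The quadratic pseudo-Lagrangian is

$$
-\mathcal L_2=\tfrac12|d_4A|^2+\tfrac14|\mathcal L_Ag|^2-(\nabla_mA^m)^2+\tfrac12|\delta H|^2+\tfrac12|\delta F|^2+\tfrac14|\delta F_5|^2+2|A|^2+2|\mathcal F|^2+\ldots
$$

The dots are Chern–Simons and Wess–Zumino terms, which do not involve the four-dimensional metric. After integration over $X_6$ this is a covariant four-dimensional Lagrangian, so its stress tensor $t_{\mu\nu}$ is conserved on solutions. The single negative term is the square of a quantity that vanishes on our mode, and it does not contribute.

Every field strength above is a sum of internal tensors multiplied by $V$, $d_4V$, $*_4d_4V$ or $*_4V$. A form and its dual have the same stress tensor. The Hermitian extension of $t_{\mu\nu}$ is therefore

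$$
t_{\mu\nu}=\mathsf a\,t^{(2)}_{\mu\nu}(d_4V)+\mathsf b\,t^{(1)}_{\mu\nu}(V)+t^{\times}_{\mu\nu},\qquad\mathsf a,\mathsf b\ge0 .
$$

Here $t^{(p)}$ is the canonical stress tensor of a $p$-form field strength, and $\mathsf a$ and $\mathsf b$ are sums of squared norms of the internal tensors. The cross term $t^\times$ pairs $d_4V$ with its dual. Its divergence is a combination of $\bar V^\rho(*_4d_4V)_{\nu\rho}$ and its conjugate. By the Proca equation, the divergence of the first two terms is

$$
{\rm Re}\Big[\big(\mathsf a\,\overline{m^2}-\mathsf b\big)\,\bar V^\rho(d_4V)_{\nu\rho}\Big].
$$

The internal profile does not depend on which Proca solution we use, and $V$ and $d_4V$ can be prescribed freely at one point. At that point, choose $V$ real and non-null, and set $d_4V=e^{i\alpha}V\wedge n$ with $n\ne0$ real and orthogonal to $V$. The cross term drops out, and conservation for all $\alpha$ gives

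$$
\mathsf a\,m^2=\mathsf b .
$$

If $\mathsf a=0$, then $\mathsf b=0$, all field strengths vanish, and the mode is pure gauge. Otherwise $m^2=\mathsf b/\mathsf a\ge0$. This completes the proof of the result stated in the Introduction.

**The Jeans mode.** We can now see what becomes of the attraction discussed in [5]. At $m^2=0$, equation (12) gives

$$
\mathcal P=128\,(k^2+4k+16)\big[k^3-2(3k-4)(\lambda-\mu)^2\big].
$$

There is thus a negative root whenever $2(3k-4)(\lambda-\mu)^2>k^3$, while for $\lambda=\mu$ we have seen that there is none. At large $k$ the slope of $\mathcal P$ at $m^2=0$ is $-k^7(1+O(1/k))$, so the light root is

$$
m^2L^2=\frac{192\,\big[(\lambda+\mu)^2-6(\lambda-\mu)^2\big]}{(\lambda+\mu)^4}+O(k^{-3}).
$$

The effective force is attractive for density waves that lie mostly along one factor, and repulsive for those shared evenly between the two. It fades at short wavelength because gravity and the five-form cancel there. At long wavelength it remains too weak to overcome the AdS curvature.

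The round $S^3\times S^3$ is the most demanding example, since it contains the harmonics of all the other spaces. Its lightest fields are the eighteen modes with $\ell=2$ on one sphere and $\ell=0$ on the other, at $m^2L^2\approx-1.91$. The corresponding $\ell=3$ modes have $m^2L^2\approx-1.44$. These are the two levels identified as unstable in the orientifold analysis of [5]. In the anti-brane vacuum, both lie above $-9/4$.
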